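\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\A{\mathscr{A}}
\def\S{\mathscr{S}}
\def\ep{\epsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Pinned ground states in quasi-periodic media]
{Pinned ground states without cantori in 1-D quasi-periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ground states of Frenkel-Kontorova chains in
quasi-periodic media beyond the range of KAM theory.

In periodic media, invariant circles break into cantori and every
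rotation number keeps a hull function. We prove that typical
quasi-periodic media have no cantori. For almost every potential, of any
size, and almost every rotation number, a ground state at bounded
distance from an evenly spaced chain exists only if there is an
invariant torus of ground states. The pinned ground states have instead
a) a positive Lyapunov exponent, b) finitely many branches in almost
every medium, c) unbounded deviations. At strong coupling this holds
for all non-resonant rotation numbers at once.

For a sum of two cosines, in an open range of parameters, we
identify the ground states. They are cut-and-project sets, and they
have bounded deviations only at resonances.
\end{abstract}

\maketitle

\section{Introduction}
We consider a chain of atoms at positions $u_n\in\R$, $n\in\Z$, with the
formal energy
\begin{equation}\label{energy}
\S(u)=\sum_{n}\frac12(u_{n+1}-u_n)^2+V_\sigma(u_n),
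\qquad V_\sigma(x)=V(\sigma+x\alpha).
\end{equation}
Here $V:\T^d\to\R$ with $d\ge2$, the components of $\alpha\in\R^d$ are
rationally independent, and $\sigma\in\T^d$ labels the \emph{medium}.
A configuration is a \emph{ground state} if no modification of finitely
many positions lowers its energy. Ground states solve
\begin{equation}\label{equilibrium}
u_{n+1}+u_{n-1}-2u_n=V_\sigma'(u_n).
\end{equation}

In periodic media two theories describe the ground states. KAM theory
gives smooth families along which the chain slides. Aubry-Mather theory
\cite{ALD,Mather} shows that when such a family is destroyed it leaves
a Cantor set, a \emph{cantorus}, on which the chain is pinned but keeps
the order of a rigid rotation.

Su and de la Llave extended KAM theory to \eqref{energy} in \cite{SuL12}
(their $V$ has the opposite sign), and proved in \cite{SuL17} that
continuous families of equilibria are ground states. They observed that
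Aubry-Mather theory had no counterpart in this setting. Blass and de la
Llave \cite{BlassL} computed the breakdown of the KAM solutions and asked
what replaces Aubry-Mather theory beyond it.

The purpose of this paper is to answer that question for typical
potentials. Cantori do not survive. A pinned chain is locked to the
medium, up to finitely many choices, and its distance from an evenly
spaced chain is unbounded. See Theorems~\ref{main} and~\ref{hyperbolic},
which need no smallness or largeness of $V$, and Theorem~\ref{explicit},
which treats the model with two sinusoidal terms proposed in \cite{SuL12}.

The pinned phase was explored numerically in \cite{vanErp}. The examples
of Lions and Souganidis \cite{LionsS}, on the absence of correctors for
Hamilton-Jacobi equations, have been taken as a sign that the periodic
theory might fail. For substrates built from a quasicrystal with finitely
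many local patterns, ground states of every rotation number were
constructed in \cite{GGP}. Minimizing measures and calibrated
configurations in almost periodic media were studied in \cite{GPT}.
Hyperbolic equilibria at strong coupling were obtained in
\cite{DuSu,AnSu}, without deciding whether they are ground states. None
of these works determines whether \eqref{energy} has cantori. In spirit,
our conclusion is closest to the uniqueness and hyperbolicity of
minimizers under random forcing \cite{EKMS}.

Several ingredients of the proofs have a history. Concavity of the
minimal energy with respect to the potential is the tool of Ma\~n\'e
\cite{Mane}, of Bernard and Contreras \cite{BernardC}, and of Aizenman
and Wehr \cite{AizenmanW}. Proposition~\ref{fewpeaks} plays the role of a
Wegner estimate \cite{Wegner}, and the summation over scales that follows
it resembles the avalanche principle of \cite{GoldsteinS}. The auxiliary
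function of Section~\ref{sec:pinned} is the landscape function of
\cite{FilocheM}. The two thresholds of Section~\ref{sec:example} are a
classical analogue of the resonances analyzed by Sinai \cite{Sinai}.

\subsection{Hull functions}
The configurations of KAM theory and of Aubry-Mather theory have the form
$u_n=n\omega+\hat h(\sigma+n\omega\alpha)$, where the \emph{hull
function} $\hat h$ is bounded. In particular they have \emph{bounded
deviations}:
\begin{equation}\label{bounded}
\sup_{n\in\Z}|u_n-n\omega|<\infty .
\end{equation}
We will work with \eqref{bounded}, so our non-existence results exclude
all bounded hull functions of ground states, however irregular.

Reversing the labels changes the sign of $\omega$, and we always take
$\omega>0$. We call $\omega$ \emph{resonant} if $\omega\,k\cdot\alpha\in\Z$
for some $k\in\Z^d\setminus\{0\}$. There are countably many such $\omega$.

\subsection{Ground state measures}
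Write $p_n=u_{n+1}-u_n$ for the \emph{steps} and
$\partial_\alpha=\alpha\cdot\nabla$. By \eqref{equilibrium}, the points
$(\sigma+u_n\alpha,p_n)$ form an orbit of the homeomorphism
\[
\Phi(\sigma,p)=\big(\sigma+p\alpha,\;p+\partial_\alpha V(\sigma+p\alpha)\big)
\]
of $\T^d\times\R$. We identify $(\sigma,p)$ with the equilibrium in the
medium $\sigma$ that has $u_0=0$, $u_1=p$. The ground states form a closed
invariant set.

\begin{definition}
A \emph{ground state measure} is an ergodic $\Phi$-invariant probability
$m$ whose support is compact and consists of ground states. Its
\emph{rotation number} is $\omega=\int p\,dm$. It is \emph{pinned} if the
projection of its support is not the whole of $\T^d$. Its \emph{Lyapunov
exponent} is
\[
\lambda(m)=\inf_{n\ge1}\frac1n\int\log\|B_n\cdots B_1\|\,dm,\qquad
B_j=\begin{pmatrix}2+V_\sigma''(u_j)&-1\\1&0\end{pmatrix}.
\]
\end{definition}

In a periodic medium, the pinned measures of irrational rotation number
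are exactly those carried by cantori.

\section{Spaces of potentials and preliminary results}
Sections~\ref{sec:dioph} and~\ref{sec:spaces} fix the assumptions and the
meaning of ``almost every potential''. Section~\ref{sec:elementary}
collects the facts on ground states that we need, and
Section~\ref{sec:concave} contains an estimate for concave functions.

\subsection{Diophantine properties}\label{sec:dioph}
Distances in $\T^d$ are measured in the supremum norm. We assume that, for
some $\nu,\tau>0$,
\begin{itemize}
\item[(H1)] $\dist(t\alpha,\Z^d)\ge\nu|t|^{-\tau}$ for all real $|t|\ge1$.
\end{itemize}
By the Borel-Cantelli lemma, almost every $\alpha$ satisfies (H1) with any
$\tau>1/(d-1)$. The condition $|k\cdot\alpha|\ge c|k|^{-\tau}$ considered in
\cite{SuL12} also implies (H1): test it on an integer vector $k$ of size
$O(|t|)$ orthogonal to the lattice point nearest to $t\alpha$.

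\subsection{Spaces}\label{sec:spaces}
Fix any $V_0\in C^{d+3}(\T^d)$ and let
\begin{equation}\label{gaussian}
V(\sigma)=V_0(\sigma)+\sum_{k\in\Z^d}c_kG_ke^{2\pi ik\cdot\sigma},
\end{equation}
where the $G_k$ are standard complex Gaussian variables, independent
except for $G_{-k}=\overline{G_k}$ (so $G_0$ is real). We assume
\begin{itemize}
\item[(H2)] $c_k=c_{-k}$, $\sum c_k|k|^{d+3}<\infty$, and
$c_k\ge c\exp(-|k|^\kappa)$ for some $c,\kappa>0$ with $\kappa\tau<1$.
\end{itemize}
\emph{Almost every $V$} refers to the law of \eqref{gaussian}. Since $V_0$
is arbitrary and the $c_k$ may be multiplied by any small constant, this
is a form of prevalence \cite{HSY}. For every $d\ge2$, (H2) allows Sobolev,
$C^\infty$ and Gevrey potentials. For $d\ge3$ and almost every $\alpha$ it
allows $\kappa>1$, hence analytic potentials.

For a real trigonometric polynomial $W$ put
$\|W\|_*^2=\sum|\hat W_k|^2c_k^{-2}$. If $W_1,\dots,W_M$ are linearly
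independent, orthogonal projection for this norm gives a decomposition
\begin{equation}\label{decomposition}
V=V^\perp+\sum_{i=1}^Mt_iW_i,
\end{equation}
where $t\in\R^M$ is Gaussian and independent of $V^\perp$. The covariance
of $t$ is the inverse of the Gram matrix of the $W_i$. By Hadamard's
inequality, the density of $t$ is at most $\prod_i\|W_i\|_*$.

\begin{lemma}\label{zeros}
For almost every $V$ there is $Z$ such that, for all $\sigma$, the function
$V_\sigma''$ has at most $Z$ zeros in any interval of length $2$.
\end{lemma}
\begin{proof}
The field $F=(\partial_\alpha^2V,\dots,\partial_\alpha^{d+2}V):\T^d\to\R^{d+1}$
is almost surely $C^1$. The covariance of $F(\sigma)$ does not depend on
$\sigma$, and it is non-degenerate because $k\cdot\alpha$ takes infinitely
many values. Using a grid of mesh $\ep$, the probability that $F$ vanishes
somewhere and $\|F\|_{C^1}\le P$ is at most $C\ep^{-d}(P\ep)^{d+1}$. Hence
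$F$ almost surely has no zero. Compactness and Rolle's theorem give the
claim.
\end{proof}

\subsection{Some elementary properties of ground states}\label{sec:elementary}
Let $u,v$ be configurations in the same medium and $g=v-u$. Exchanging
their tails across the bond $(n,n+1)$ changes the sum of their energies by
\begin{equation}\label{exchange}
g_ng_{n+1}.
\end{equation}
In particular $\S(u\vee v)+\S(u\wedge v)\le\S(u)+\S(v)$ on any interval.
We also use that two solutions of \eqref{equilibrium} which agree at two
consecutive indices coincide. The next lemma is classical
\cite{ALD,Bangert}. We include the proof to show that periodicity is not
needed.

\begin{lemma}\label{comparison}
Let $u\ne v$ be ground states in the same medium and $g=v-u$.
\begin{itemize}
\item[(a)] If $g_{n_1}\ge0$ and $g_{n_2}\ge0$, then $g_n>0$ for
$n_1<n<n_2$. The same holds with all signs reversed.
\item[(b)] If $u,v$ have bounded steps and $g$ takes both signs, then $g$
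has opposite signs near $+\infty$ and $-\infty$, and
$\liminf_{|n|\to\infty}|g_n|>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) On $[n_1,n_2]$ the sequences $u\wedge v$ and $u\vee v$ have the
endpoints of $u$ and $v$, so both are minimizers. Replacing $u$ by
$u\wedge v$ there gives a minimizer on $[n_1-1,n_2+1]$ that agrees with $u$
at $n_1-1$ and $n_1$. Hence $g\ge0$ on $[n_1,n_2]$. If $g_n=0$ at an interior
index, \eqref{equilibrium} gives $g_{n-1}+g_{n+1}=0$, and then $u=v$.

(b) Say $g_{n_1}<0<g_{n_2}$ with $n_1<n_2$. By (a), $g<0$ to the left of
$n_1$ and $g>0$ to the right of $n_2$. On $[n_1,N]$, interchanging the last
points of $u\vee v$ and $u\wedge v$ costs $O(g_N)$ and produces competitors
for $u$ and $v$. If $\liminf_{N\to+\infty}g_N=0$, it follows that $u\vee v$
minimizes on $[n_1,n_2+1]$. It agrees with $v$ at $n_2$ and $n_2+1$, hence at
$n_1$, which is false. The other end is symmetric.
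\end{proof}

\subsubsection{Branches}
Let $m$ be a ground state measure with rotation number $\omega>0$.
Lemma~\ref{comparison}(a), applied to $(u_n)$ and $(u_{n+1})$, shows that
$m$-almost every $u$ is strictly increasing. Choose $(\sigma',p)$ with law
$p\,dm/\omega$, choose $x$ uniformly in $[0,p)$, and put
\[
\sigma=\sigma'+x\alpha,\qquad\Lambda=\{u_n-x:n\in\Z\}.
\]
The law $\hat m$ of $(\sigma,\Lambda)$ is the suspension of $m$. It is
invariant and ergodic under the translations
$(\sigma,\Lambda)\mapsto(\sigma+x\alpha,\Lambda-x)$. Its projection to $\T^d$
is therefore the Haar measure. We denote by $m_\sigma$ the conditional law
of $\Lambda$ in the medium $\sigma$.

\begin{definition}
The measure $m$ has \emph{$q$ branches} if, for almost every $\sigma$,
$m_\sigma$ is carried by exactly $q$ sets $\Lambda$.

An \emph{ordered pair} consists of two ground states in the same medium
with $u_n<v_n\le u_{n+1}$ for all $n$. A \emph{stationary ordered pair over
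$m$} is a random ordered pair such that the sequence
$(\sigma+u_n\alpha,\,p_n,\,v_n-u_n)$ is stationary and
$(\sigma+u_0\alpha,p_0)$ has law $m$.
\end{definition}

For comparison, a cantorus has a continuum of branches, indexed by the
phase of the hull function.

\begin{lemma}\label{interlacing}
Let the law of $(\sigma,\Lambda,\Lambda')$ be translation invariant, and let
both $(\sigma,\Lambda)$ and $(\sigma,\Lambda')$ have law $\hat m$. Under the
Palm measure of $\Lambda$, let $u$ enumerate $\Lambda$ with $u_0=0$, and let $v$
enumerate $\Lambda'$ so that $v_0$ is its first positive point. Then $(u,v)$ is
a stationary ordered pair over $m$.
\end{lemma}
\begin{proof}
Let $j(n)=\min\{j:v_{n+j}>u_n\}$, so $j(0)=0$. Apply
Lemma~\ref{comparison}(a) to $u$ and the relabelings of $v$. It shows that,
for $n_1<n<n_2$, the value $j(n)$ lies between $j(n_1)$ and $j(n_2)$. Thus $j$
is monotone. Its increments are stationary, and $j(n)/n\to0$ because both sets
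have density $1/\omega$. By the ergodic theorem all increments vanish, so
$j\equiv0$.
\end{proof}

\subsubsection{Existence}
Call $u$ \emph{$\mu$-minimal} if each of its finite segments minimizes
\[
\sum_n\Big[\tfrac12(z_{n+1}-z_n)^2+V_\sigma(z_n)-\mu\Big]
\]
among sequences \emph{of any length} with the same endpoints. These are the
configurations calibrated at level $\mu$ of \cite{GPT}. Removing or inserting
one atom gives
\begin{equation}\label{oneatom}
V_\sigma(u_n)-\mu\le p_{n-1}p_n,\qquad
(x-u_n)(u_{n+1}-x)\le V_\sigma(x)-\mu\quad(x\in\R).
\end{equation}
The following lemma guarantees that our results are not vacuous. Apart
from this, it is used only in Section~\ref{sec:example}.

\begin{lemma}\label{existence}
Let $V\in C^2$.
\begin{itemize}
\item[(a)] For each ground state measure there is $\mu$ such that all
configurations in its support are $\mu$-minimal.
\item[(b)] For $\mu<\min V$, the increasing $\mu$-minimal configurations
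carry ground state measures, all with the same rotation number $\omega(\mu)$.
The function $\omega(\mu)$ is continuous and takes every value larger than
$2\sqrt{\osc V}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Consider all segments of configurations in the support. Let $\mu^+$ be the
infimum of the cost per added atom of competitors with more atoms. Let $\mu^-$
be the supremum of the gain per removed atom of competitors with fewer atoms.
Suppose $\mu^+<\mu'<\mu^-$. Then some insertion of $j$ atoms costs less than
$j\mu'$, and some removal of $j'$ atoms gains more than $j'\mu'$. Both
conditions are open, so a typical orbit contains infinitely many disjoint
segments of each kind. Performing $j'$ insertions and $j$ removals lowers the
energy and keeps the number of atoms, which is impossible. So any
$\mu\in[\mu^-,\mu^+]$ will do.

(b) Since $\mu<\min V$, there is a minimizer from $-R$ to $R$ among sequences
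of all lengths. By \eqref{oneatom} it is increasing, with
\begin{equation}\label{steps}
p_n\le2\sqrt{\max V-\mu},\qquad p_{n-1}p_n\ge\min V-\mu .
\end{equation}
Letting $R\to\infty$, we see that the increasing $\mu$-minimal configurations
form a non-empty compact invariant set.

Suppose two ergodic measures on it have different rotation numbers. Their
suspensions project to the Haar measure, so one medium contains $\mu$-minimal
configurations $u,v$ of different densities. The function $j(n)$ of the
previous proof is then unbounded. Hence $u$ crosses suitable relabelings of $v$
at two bonds far apart. By \eqref{exchange}, exchanging the two middle parts
does not increase the total energy, and it preserves the total number of atoms.
The modified $u$ is therefore $\mu$-minimal and solves \eqref{equilibrium}. It
agrees with $u$ on a half-line, so it equals $u$. This makes $v$ a relabeling of
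$u$, a contradiction.

Continuity follows by taking weak limits of invariant measures, since
$\mu$-minimality is a closed condition. By \eqref{steps},
$\sqrt{\min V-\mu}\le\omega(\mu)\le2\sqrt{\max V-\mu}$, which gives the last
claim.
\end{proof}

\subsection{An estimate for concave functions}\label{sec:concave}
A concave function rarely has an approximate corner in many directions at
once.

\begin{lemma}\label{corner}
Let $f:\R^M\to\R$ be concave with Lipschitz constant $\Gamma$, and let
$0<2\ep<\rho$. The set of $t$ for which there is $F\in\R^M$ with
\[
f(t+s)\le f(t)+\ep+F\cdot s-\rho|s|\qquad\text{for all }|s|\le1
\]
has Lebesgue measure at most $C_M(\Gamma\ep/\rho^2)^M$.
\end{lemma}
\begin{proof}
Put $r=2\ep/\rho<1$. Let $t,F$ be as in the statement and $|F'-F|\le\rho/2$.
The concave function $s\mapsto f(t+s)-F'\cdot s$ is smaller than $f(t)$ for
$r<|s|\le1$. It therefore attains its global maximum in $|s|\le r$, and in
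particular $|F'|\le\Gamma$.

The Legendre transform of $f$ is differentiable almost everywhere in its domain.
So, for almost every $F'$, the function $x\mapsto f(x)-F'\cdot x$ has at most one
maximum point. Thus points $t$ of the set at mutual distances greater than $2r$
give essentially disjoint balls of radius $\rho/2$ inside a ball of radius
$\Gamma$. There are at most $(2\Gamma/\rho)^M$ such points. The balls of radius
$2r$ around a maximal family cover the set.
\end{proof}

\section{Statement of the main results}
\subsection{Statement of the results for typical potentials}

\begin{theorem}\label{main}
Assume (H1) and (H2), and let $\omega>0$ be non-resonant. For almost every $V$
the following hold.
\begin{itemize}
\item[(a)] Every pinned ground state measure $m$ with rotation number $\omega$
has a positive Lyapunov exponent and finitely many branches. Moreover,
$m$-almost surely,
\begin{equation}\label{unbounded}
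\sup_n(u_n-n\omega)=+\infty,\qquad\inf_n(u_n-n\omega)=-\infty .
\end{equation}
\item[(b)] Suppose that some medium has a ground state satisfying
\eqref{bounded}. Then $\Phi$ has an invariant torus, which is the graph of a
continuous function on $\T^d$ and consists of ground states satisfying
\eqref{bounded}. In every medium these form a continuous and strictly ordered
family $u(x)$, $x\in\R$, with $u_0(x)=x$.
\end{itemize}
Furthermore, almost every $V$ satisfies (a) and (b) for Lebesgue almost every
$\omega>0$.
\end{theorem}

Part (b) says that there are no cantori: a hull function can exist only when
the chain slides. Part (a) describes the pinned phase that takes their place.
For hyperbolic measures, one set of potentials works for all rotation numbers.

\begin{theorem}\label{hyperbolic}
Assume (H1) and (H2). For almost every $V$, every ground state measure $m$ with
rotation number $\omega>0$ and $\lambda(m)>0$ has a finite number $q$ of
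branches. Unless $q/\omega=k\cdot\alpha$ for some $k\in\Z^d$, \eqref{unbounded}
holds $m$-almost surely.
\end{theorem}

\begin{corollary}\label{strong}
Assume (H1) and (H2). Let $V_*\in C^2(\T^d)$ satisfy $\partial_\alpha^2V_*>0$ at
each of its global minima. There is $A_0$ such that, for $A\ge A_0$ and almost
every $V$ with $\|V-AV_*\|_{C^2}\le1$, the following holds. All ground state
measures with positive rotation number have finitely many branches, and no ground
state, in any medium, satisfies \eqref{bounded} with a non-resonant $\omega$.
\end{corollary}

\begin{remark}
Both alternatives occur. For small, sufficiently regular $V$ and Diophantine
$\omega\alpha$, the tori of Theorem~\ref{main}(b) are provided by
\cite{SuL12,SuL17}. In Corollary~\ref{strong}, ground states do exist for every
$\omega>2\sqrt{\osc V}$, by Lemma~\ref{existence}. At strong coupling there are
also \emph{equilibria} satisfying \eqref{bounded} \cite{DuSu}. The corollary shows
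that, at non-resonant $\omega$, they are typically not ground states.
\end{remark}

\subsection{Statement of the result for the model with two cosines}
The next theorem involves no exceptional set of potentials. For $U=0$, its
potential is the example of \cite{SuL12}, up to a translation of $\T^2$ and an
additive constant.

\begin{theorem}\label{explicit}
Let $\alpha=(1,\sqrt2)$, $0<b<1/4$ and $1<\omega_1<6/5$. There is $a_0$ with the
following property. Let $a\ge a_0$, $\omega\in[\omega_1,6/5]$ and
\[
V(\sigma)=a(1-\cos2\pi\sigma_1)+b\cos2\pi\sigma_2+U(\sigma),\qquad
\|U\|_{C^2}\le1/a .
\]
Then ground state measures with rotation number $\omega$ exist. For each of them
there is a closed arc $I\subset\T$ of length $1-1/\omega$ which describes all
configurations in its support, as follows. In the medium $(0,y)$, the atoms lie
within $O(1/a)$ of distinct integers. The integer $j$ is occupied if
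$y+j\sqrt2\notin I$, and it is vacant if $y+j\sqrt2$ is in the interior of $I$.

Consequently, a ground state satisfying \eqref{bounded} exists if and only if
$1/\omega\in\Z+\sqrt2\,\Z$.
\end{theorem}

\section{Proof of Theorem \ref{hyperbolic}}
Throughout this section we fix $\tau'>\tau$ and $\gamma$ with
$\kappa\tau'<\gamma<1$.

\subsection{Motivation}
This subsection is only a guide and is not used in the proofs.

A hull function produces ordered pairs whose gap $g=v-u$ is as small as we wish
on average. If the Lyapunov exponent is positive, $\log g_n$ is then forced to rise
and fall linearly over long stretches. Across each resulting peak we can replace
$u$ by $v$ at an exponentially small cost, since the two chains almost touch on
both sides.

In a periodic medium, all these near degeneracies may be translates of a single
one. In a quasi-periodic medium they take place at different points of $\T^d$, and
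perturbations of $V$ act on them independently. A window with many peaks is
therefore a coincidence of high codimension. We show in Section~\ref{sec:peaks}
that it almost surely does not occur in long windows, and we draw the consequences
in Sections~\ref{sec:apart} and~\ref{sec:branches}.

\subsection{Estimates on the number of peaks}\label{sec:peaks}
Let $(u,v)$ be an ordered pair with $p_n\le P$ for all $n$, and let $g=v-u$.
Enlarging $P$, we assume that it is an integer which also bounds $\|V\|_{C^1}$ and
the first three derivatives of every $V_\sigma$. By \eqref{equilibrium},
\begin{equation}\label{secant}
g_{n+1}+g_{n-1}=\big(2+V_\sigma''(x_n^*)\big)g_n,\qquad u_n<x_n^*<v_n .
\end{equation}
The points $x_n^*$ increase with $n$. With $K=P+2$, we have
$K^{-1}\le g_{n+1}/g_n\le K$.

A \emph{peak of prominence $D>0$} is an interval of indices $[n,n']$ such that
\[
\max_{[n,n']}g\ge e^D\max(g_n,g_{n'}).
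\]
Its \emph{top} is an index where the maximum is attained. Peaks are \emph{disjoint}
if their interiors are disjoint.

\begin{proposition}\label{fewpeaks}
For almost every $V$ and every $P$ there are $J$ and $L_0$ such that, for all
integers $L\ge L_0$, no ordered pair with $p_n\le P$, in any medium, has $J$
disjoint peaks of prominence $L^\gamma$ in $[0,L]$.
\end{proposition}
\begin{proof}
Put
\[
\eta=\exp(-L^\gamma),\qquad M=9(d+1)+1,\qquad J=13M(Z+3),
\]
with $Z$ from Lemma~\ref{zeros}. The constants below may depend on $P$ but not on
the pair, and $L$ is taken large in terms of them. We use repeatedly that any power
of $L$ is eventually smaller than any negative power of $\eta$. Suppose that a pair
with $J$ such peaks exists, and translate it so that $u_0=0$. We will show that $V$
belongs to an event $\mathcal B_L$, depending only on $L$ and $P$, such that
$\sum_L\operatorname{Prob}(\mathcal B_L)<\infty$. The Borel-Cantelli lemma then
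finishes the proof.

\emph{Step 1: each peak gives a cheap variation.}
For a peak $[n,n']$ put
\[
g^*=\max_{[n,n']}g,\qquad h^*=\max(g^*,\eta^3).
\]
Let $w_l=(h^*/g^*)g_l$ for $n<l<n'$, and $w_l=0$ otherwise. We claim that
\begin{equation}\label{cheap}
\S(u+w)-\S(u)\le C\eta^2(h^*)^2 .
\end{equation}
Note that $\Theta=g_ng_{n+1}+g_{n'-1}g_{n'}\le2K\eta^2(g^*)^2$.

If $h^*=g^*$, then \eqref{exchange} gives $\S(u+w)+\S(v-w)=\S(u)+\S(v)+\Theta$.
Since $v$ is a ground state, \eqref{cheap} follows. Otherwise $h^*=\eta^3$, and both
$w_l$ and $x_l^*-u_l$ are at most $h^*$ inside the peak. Taylor's formula and
\eqref{equilibrium} give
\[
\S(u+w)-\S(u)=\frac12\sum_l\Big[(w_{l+1}-w_l)^2+V_\sigma''(x_l^*)w_l^2\Big]
+O\big(L(h^*)^3\big).
\]
By \eqref{secant} and summation by parts, the sum equals $(h^*/g^*)^2\Theta$. This
proves \eqref{cheap}.

\emph{Step 2: selection of $M$ peaks.}
By \eqref{secant}, $V_\sigma''(x_l^*)\le0$ when $l$ is a top, and
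$V_\sigma''(x_l^*)\ge0$ at the minimum of $g$ between two consecutive tops. Hence
$Z+2$ consecutive peaks contain $Z+1$ distinct zeros of $V_\sigma''$, and their atoms
span a length greater than $2$. Keeping one peak in every $Z+3$, we obtain $13M$
peaks whose spatial intervals $[u_n,u_{n'}]$ are more than $2$ apart.

All the values $h^*$ lie in $[\eta^3,P]$. So there is
$h\in\{P\eta^{j/4}:0\le j\le12\}$ such that $M$ of these peaks satisfy
\[
h\eta^{1/4}<h^*\le h .
\]
For $1\le j\le M$, let $w^j$ and $h_j^*$ correspond to the $j$-th of them, and let
$x_j$ be the position of the atom of $u$ at its top. The intervals $[u_l,u_l+w_l^j]$
with $w^j_l\neq0$ lie in $[0,PL+1]$, at distance at least $1$ from $x_i$ for every
$i\ne j$.

\emph{Step 3: perturbations of $V$ that distinguish the peaks.}
Let $N=\lceil L^{\tau'}\rceil$, fix an integer $r$ with $2r(\tau'-\tau)>\tau'+3$, and set
\[
\psi(\theta)=\prod_{i=1}^d\left(\frac{\sin\pi N\theta_i}{N\sin\pi\theta_i}\right)^{2r}.
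\]
This is a trigonometric polynomial of degree at most $rN$ in each variable. Its
Fourier coefficients are non-negative and add up to $1$. Moreover
\[
0\le\psi(\theta)\le\big(2N\dist(\theta,0)\big)^{-2r},
\]
and $\psi(\theta)\ge1/2$ when $\dist(\theta,0)\le c_1/N$, for a constant $c_1>0$.

Choose $\zeta_i$, in a fixed grid of $O(N^d)$ points of $\T^d$, within $c_1/(2N)$ of
$\sigma+x_i\alpha$. With $T=PL+2$, define
\[
W_i(\theta)=\int_0^T\psi(\theta-\zeta_i-t\alpha)\,dt .
\]
Then $\|W_i\|_{C^1}\le L^C$, and (H2) gives
\begin{equation}\label{CM}
\|W_i\|_*\le\exp(CL^{\kappa\tau'}).
\end{equation}
Also $\partial_\alpha W_i(\theta)=\psi(\theta-\zeta_i)-\psi(\theta-\zeta_i-T\alpha)$.
Take $\theta=\sigma+x\alpha$ with $x\in[0,PL+1]$. By (H1) and the choice of $r$, the
second term is at most $L^{-3}/N$, and so is the first when $|x-x_i|\ge1$. The first
term is at least $1/2$ when $|x-x_i|\le c/N$.

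Put $w^0=0$. For $0\le j\le M$ let $F_j\in\R^M$ have components
\[
(F_j)_i=\sum_{l=0}^{L-1}W_i\big(\sigma+(u_l+w_l^j)\alpha\big).
\]
The component $(F_j-F_0)_i$ is the sum of the integrals of
$\partial_\alpha W_i(\sigma+x\alpha)$ over the intervals $[u_l,u_l+w_l^j]$. For $j\ge1$,
one of these intervals is $[x_j,x_j+h_j^*]$, and $h^*_j\le P$. Therefore
\[
(F_j-F_0)_j\ge\frac{c\,h_j^*}{N},\qquad
|(F_j-F_0)_i|\le\frac{h_j^*}{L^2N}\quad(i\ne j).
\]
It follows that the convex hull of $F_0,\dots,F_M$ contains a ball of radius
$ch\eta^{1/4}/N$. In particular it contains a ball of radius $\rho=h\eta^{1/3}$, whose
center we call $F$.

\emph{Step 4: an approximate corner of the minimal energy.}
Let
\begin{equation}\label{action}
\A_L(V;\sigma,x)=\min_{z_0=0,\;z_L=x}\;\sum_{l=0}^{L-1}
\Big[\tfrac12(z_{l+1}-z_l)^2+V(\sigma+z_l\alpha)\Big],
\end{equation}
which is concave in $V$. For $s\in\R^M$ write $s\cdot W=\sum s_iW_i$. The ground state
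$u$ attains $\A_L(V;\sigma,u_L)$. Using the competitors $u+w^j$ and \eqref{cheap},
\[
\A_L(V+s\cdot W;\sigma,u_L)\le\A_L(V;\sigma,u_L)+C\eta^2h^2+\min_jF_j\cdot s .
\]
By Step 3, $\min_jF_j\cdot s\le F\cdot s-\rho|s|$.

For $|s|\le1$ and $|x|\le PL+1$, the function $\A_L(V+s\cdot W;\sigma,x)$ is Lipschitz in
$(\sigma,x)$ with constant $L^C$. Indeed the potential has $C^1$ norm at most $L^C$, and
the steps of a minimizer are at most $L^C$ because its energy is. Replace $(\sigma,u_L)$
by the nearest point $(\sigma',x')$ of a fixed grid of mesh $\eta^9$, and put
$\ep=h^2\eta^{11/6}$. Since $h\ge\eta^3$, we obtain, for all $|s|\le1$,
\begin{equation}\label{event}
\A_L(V+s\cdot W;\sigma',x')\le\A_L(V;\sigma',x')+\ep+F\cdot s-\rho|s| .
\end{equation}

\emph{Step 5: the probability of a corner.}
Fix $\sigma',x',h,\zeta_1,\dots,\zeta_M$. The set of $V$ for which \eqref{event} holds with
some $F$ is closed in $C^0$. It is empty if the $W_i$ are linearly dependent, because
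$\ep<\rho$. Otherwise use \eqref{decomposition}, and apply Lemma~\ref{corner} to
\[
f(t)=\A_L(V^\perp+t\cdot W;\sigma',x'),
\]
whose Lipschitz constant is at most $L^C$. We have $\ep/\rho^2=\eta^{7/6}$. By \eqref{CM}
and $\kappa\tau'<\gamma$, the probability of this set is at most
\[
\big(L^C\eta^{7/6}\exp(CL^{\kappa\tau'})\big)^M\le\eta^M .
\]
Let $\mathcal B_L$ be the union of these sets over the at most $L^C\eta^{-9(d+1)}$ choices
of $\sigma',x',h,\zeta_1,\dots,\zeta_M$. Then $V\in\mathcal B_L$, and
$\operatorname{Prob}(\mathcal B_L)\le L^C\eta$ is summable.
\end{proof}

\subsection{Estimates on the distance between branches}\label{sec:apart}
For the rest of this section $V$ is a fixed potential satisfying
Proposition~\ref{fewpeaks}. Expectations $\E$ refer to the stationary pair.

\begin{proposition}\label{apart}
Let $m$ be a ground state measure with $\lambda(m)>0$. There is $\delta>0$ such that every
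stationary ordered pair over $m$ satisfies $\E(v_0-u_0)\ge\delta$.
\end{proposition}
\begin{proof}
Choose $P$ bounding the steps on the support of $m$. The constants below do not depend on
the pair. Put $\ell_n=\log g_n$ and $\chi(n)=\E|\ell_n-\ell_0|$. The quotient
$(\ell_n-\ell_0)/n$ is bounded by $\log K$, and it tends to $0$ in probability because
$\ell$ is stationary. Hence $\chi(n)/n\to0$. We first make this convergence uniform.

Let $n$ be large and $L=\lceil n^{2/(1+\gamma)}\rceil$. Call an index $j$ \emph{high} if
$\ell_j\ge L^\gamma+\max(\ell_{j-n},\ell_{j+n})$, and \emph{low} if
$\ell_j\le-L^\gamma+\min(\ell_{j-n},\ell_{j+n})$. Consider the multiples of $n$ in $[n,L-n]$.
The high ones give disjoint peaks $[j-n,j+n]$ of prominence $L^\gamma$. Two consecutive low
ones are the endpoints of such a peak. By Proposition~\ref{fewpeaks}, at most $2J$ of these
multiples are high or low. By stationarity, $0$ is high or low with probability at most $Cn/L$.

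The quantity
\[
|\ell_0-\ell_{-n}|+|\ell_n-\ell_0|-|\ell_n-\ell_{-n}|
\]
is at most $2n\log K$, and it is at most $2L^\gamma$ unless $0$ is high or low. Taking
expectations,
\[
2\chi(n)-\chi(2n)\le2L^\gamma+\frac{Cn^2}{L}\le Cn^{\gamma'},\qquad
\gamma'=\frac{2\gamma}{1+\gamma}<1 .
\]
Divide by $2n$ and sum over the scales $n,2n,4n,\dots$ Since $\chi(n)/n\to0$, we get
\begin{equation}\label{sublinear}
\chi(n)\le Cn^{\gamma'}.
\end{equation}

Now let $N=n^2-1$, and let $\tilde B_j$ be $B_j$ with $u_j$ replaced by $x_j^*$. The linear
equation \eqref{secant} has the two solutions
\[
\frac{g_j}{g_0}\qquad\text{and}\qquad g_0g_j\sum_{i=0}^{j-1}\frac1{g_ig_{i+1}} .
\]
Their values at $j=0,1$ are $(1,g_1/g_0)$ and $(0,1)$. Therefore
\[
\|\tilde B_N\cdots\tilde B_1\|\le Cn^2\exp\big(2\osc_{[0,n^2]}\ell\big).
\]
Splitting $[0,n^2]$ into $n$ blocks and using \eqref{sublinear},
\[
\E\,\osc_{[0,n^2]}\ell\le n\chi(n)+2n\log K\le Cn^{1+\gamma'}.
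\]
Finally, $\|B_j-\tilde B_j\|\le Pg_j$, and products of either family have norm at least $1$.
So the logarithms of the norms of the two products differ by at most $C_n\sum_{j=1}^Ng_j$.
Altogether, with a new constant $C_n$,
\[
(n^2-1)\lambda(m)\le Cn^{1+\gamma'}+C_n\,\E g_0 .
\]
Fix $n$ so large that $Cn^{1+\gamma'}\le\frac12(n^2-1)\lambda(m)$. This gives the lower bound on
$\E g_0$.
\end{proof}

\subsection{End of the proof}\label{sec:branches}
Let $m$ have rotation number $\omega>0$ and $\lambda(m)>0$. Take $\delta$ from
Proposition~\ref{apart} and an integer $r>\omega/\delta$, $r\ge2$. Choose $\sigma$ according to
the Haar measure, and then $\Lambda^1,\dots,\Lambda^r$ independently with law $m_\sigma$. The joint
law is translation invariant.

Suppose the $r$ sets are pairwise distinct with positive probability. This event is invariant, so
it has full measure in some ergodic component. Since $\hat m$ is ergodic, we may choose the
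component so that each $(\sigma,\Lambda^i)$ still has law $\hat m$. By Lemmas~\ref{interlacing}
and~\ref{comparison}(a), the sets are pairwise disjoint and any two of them alternate along the
line. Their points therefore appear in a fixed cyclic order. By Proposition~\ref{apart}, the mean
distance from a point of $\Lambda^i$ to the next point of $\Lambda^j$ is at least $\delta$. Adding
around the cycle gives $r\delta\le\omega$, a contradiction.

Hence $m_\sigma$ is carried by fewer than $r$ sets for almost every $\sigma$. Their number $q$ is
invariant under translations, so it is almost everywhere constant.

Suppose that $\sup_n(u_n-n\omega)$ is finite with positive probability, and hence almost surely.
Its class $\theta(\Lambda)$ modulo $\omega$ does not depend on the labeling, and
$\theta(\Lambda-x)=\theta(\Lambda)-x$. Let $f(\sigma)$ be the product of
$\exp(2\pi i\theta(\Lambda)/\omega)$ over the $q$ sets that carry $m_\sigma$. Then $f$ is measurable,
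$|f|=1$, and for each $x$
\[
f(\sigma+x\alpha)=e^{-2\pi iqx/\omega}f(\sigma)\qquad\text{almost everywhere.}
\]
Some Fourier coefficient of $f$ is non-zero, so $q/\omega\in\Z^d\cdot\alpha$. The same argument applies
to the infimum. This proves Theorem~\ref{hyperbolic}. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{strong}}
\subsection{Pinned measures are hyperbolic}\label{sec:pinned}

\begin{proposition}\label{pinned}
Let $\omega>0$. For almost every $V$, every pinned ground state measure with rotation number $\omega$
has $\lambda(m)>0$. Moreover, almost every $V$ has this property for almost every $\omega$.
\end{proposition}
\begin{proof}
\emph{Step 1: the minimal mean energy.} With $\A_L$ as in \eqref{action}, let
\[
\beta(\omega,V)=\liminf_{L\to\infty}\frac1L\min_\sigma\A_L(V;\sigma,L\omega).
\]
This is Borel in $(\omega,V)$, and concave and Lipschitz in $V$.

Consider a sequence of length $L$ and energy $O(L)$. An endpoint can be moved by a distance $e=o(L)$ by
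spreading the displacement evenly over the nearest $\lceil e\rceil$ steps. By the Cauchy-Schwarz
inequality, the energy changes by $o(L)$. Hence every configuration with bounded steps and
$z_L/L\to\omega$ has lower mean energy at least $\beta(\omega,V)$.

For ground states equality holds. Indeed, given $\ep>0$, a translation of length at most $R(\ep)$ brings
any medium within $\ep$ of the one realizing the minimum over $\sigma$. Translating the optimal sequence
and moving its endpoints gives a competitor with energy at most
$\min_\sigma\A_L(V;\sigma,L\omega)+C\ep L+o(L)$. Thus every ground state measure with rotation number
$\omega$ satisfies
\begin{equation}\label{mean}
\int\big(\tfrac12p^2+V\big)\,dm=\beta(\omega,V).
\end{equation}

\emph{Step 2: the response to a perturbation is finite.} A concave function of one variable is twice
differentiable almost everywhere. Apply this to $\beta$ along lines, using \eqref{decomposition} with $M=1$.
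For almost every $V$, and every real trigonometric polynomial $W$ with rational coefficients, there is
$C_W>0$ such that, for small $t$,
\begin{equation}\label{response}
\beta(\omega,V+tW)+\beta(\omega,V-tW)-2\beta(\omega,V)\ge-C_Wt^2 .
\end{equation}
By Fubini's theorem, almost every $V$ also has this property for almost every $\omega$. From now on we use
only \eqref{response}.

Let $m$ be a ground state measure with rotation number $\omega$, let $\xi$ be a bounded measurable function
on $\T^d\times\R$, and let $s\in\R$. Bound $\beta(\omega,V\pm tW)$ from above by the mean energy of
$u_n\mp st\,\xi\circ\Phi^n$. The term of first order in $\xi$ that comes from $V$ vanishes by
\eqref{equilibrium}. Using \eqref{mean}, the left side of \eqref{response} is at most
\[
t^2\Big(s^2Q(\xi)-2s\int\xi\,\partial_\alpha W\,dm\Big)+O(t^3),
\]
where
\[
Q(\xi)=\int\Big[(\xi\circ\Phi-\xi)^2+\partial_\alpha^2V\,\xi^2\Big]\,dm .
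\]
Since $s$ is arbitrary, $\big(\int\xi\,\partial_\alpha W\,dm\big)^2\le C_WQ(\xi)$. By density this holds for
all $\xi\in L^2(m)$. In particular $Q\ge0$.

Now let $m$ be pinned. There is a continuous function of zero mean on $\T^d$ that is at least $3$ on the
projected support. Approximate it by a trigonometric polynomial of zero mean, invert $\partial_\alpha$, and
approximate the coefficients by rationals. We obtain $W$ with $\partial_\alpha W\ge1$ on the support of $m$.
Hence
\begin{equation}\label{stiff}
\Big(\int\xi\,dm\Big)^2\le C_WQ(\xi)\qquad\text{for all }\xi\in L^2(m),\ \xi\ge0 .
\end{equation}

\emph{Step 3: a positive supersolution.} The form $Q$ belongs to the operator
\[
H\xi=(2+\partial_\alpha^2V)\xi-\xi\circ\Phi-\xi\circ\Phi^{-1}
\]
on $L^2(m)$. Since $0\le Q(|\xi|)\le Q(\xi)$, the resolvent $(H+\ep)^{-1}$ preserves positivity for $\ep>0$. So
$\xi_\ep=(H+\ep)^{-1}1$ is non-negative, and it increases as $\ep$ decreases, by the resolvent identity. We have
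$Q(\xi_\ep)\le\int\xi_\ep\,dm$, so \eqref{stiff} gives $\int\xi_\ep\,dm\le C_W$. The limit $\xi$ as $\ep\to0$ is
finite almost everywhere and satisfies $H\xi=1$. The equation implies $\xi\ge1/(2+\|\partial^2_\alpha V\|_\infty)$.

Write $\xi_n=\xi\circ\Phi^n$, and let $y$ solve $y_{n+1}+y_{n-1}=(2+V_\sigma''(u_n))y_n$ with $y_0=0$, $y_1=1$. The
Wronskian $D_n=y_{n+1}\xi_n-y_n\xi_{n+1}$ satisfies $D_0>0$ and $D_n-D_{n-1}=y_n$. By induction, $D_n\ge y_n>0$
for $n\ge1$. This means that
\[
\frac{y_{n+1}}{\xi_{n+1}}\ge\frac{y_n}{\xi_n}\Big(1+\frac1{\xi_{n+1}}\Big).
\]
The ergodic theorem gives $\lambda(m)\ge\int\log(1+1/\xi)\,dm>0$.
\end{proof}

Part (a) of Theorem~\ref{main} follows from Proposition~\ref{pinned} and Theorem~\ref{hyperbolic}.

\subsection{Bounded deviations give an invariant torus}
We prove part (b). The construction of the phase below parallels the one for quasi-periodically forced circle
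maps \cite{JagerS}.

A ground state satisfying \eqref{bounded} has a compact orbit closure, on which $|u_n-u_0-n\omega|$ is bounded
uniformly. Let $X$ be a minimal subset of it. Every ergodic measure on $X$ has support $X$ and violates
\eqref{unbounded}. By part (a) it is not pinned, so $X$ projects onto $\T^d$. It remains to show that the
configurations of $X$ are strictly ordered in each medium.

By the Gottschalk-Hedlund theorem \cite{GH}, a continuous function with bounded Birkhoff sums on a compact minimal
system is a continuous coboundary. So $p-\omega=\varphi\circ\Phi-\varphi$ with $\varphi\in C(X)$. The map
$\pi(\sigma,p)=\sigma-\varphi(\sigma,p)\alpha$ satisfies $\pi\circ\Phi=\pi+\omega\alpha$. Since $\omega$ is
non-resonant, $\pi$ sends every invariant probability on $X$ to the Haar measure.

We claim that $X$ is uniquely ergodic. Let $m_1,m_2$ be ergodic and put
$t=\int\varphi\,dm_1-\int\varphi\,dm_2$. Choose $\sigma$ according to the Haar measure. Then choose $z_1,z_2$
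independently, from the conditional measures of $m_1$ on $\pi^{-1}(\sigma)$ and of $m_2$ on
$\pi^{-1}(\sigma+t\alpha)$. The configurations
\[
u_n=n\omega+\varphi(\Phi^nz_1),\qquad v_n=n\omega+t+\varphi(\Phi^nz_2)
\]
are ground states in the same medium $\sigma$. The sequence $v_n-u_n$ is stationary, and its Birkhoff averages
vanish almost surely. If $u\ne v$, it is eventually of one strict sign by Lemma~\ref{comparison}(a). For a stationary
sequence this forces a non-zero average almost surely. Hence $u=v$ almost surely, and $m_1=m_2$.

Now let $u\ne v$ be any two configurations of $X$ in the same medium. By unique ergodicity, the averages of $v_n-u_n$
over $[0,N]$ and over $[-N,0]$ have the same limit. By Lemma~\ref{comparison}(b), $v-u$ cannot take both signs. By
Lemma~\ref{comparison}(a), it never vanishes. In particular the projection $X\to\T^d$ is injective. As $X$ is compact,
it is the graph of a continuous function. This ends the proof of Theorem~\ref{main}. \qed

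\subsection{Strong coupling}
We prove Corollary~\ref{strong}. Choose $\ep>0$ such that $\partial_\alpha^2V_*\ge\ep$ wherever $V_*\le\min V_*+2\ep$.
Choose $R$ such that every segment $\{\sigma+x\alpha:|x|\le R\}$ meets the set $\{V_*\le\min V_*+\ep\}$.

An atom $u_n$ of a ground state minimizes
\begin{equation}\label{onesite}
x\mapsto\Big(x-\frac{u_{n-1}+u_{n+1}}2\Big)^2+V_\sigma(x).
\end{equation}
Therefore $AV_*(\sigma+u_n\alpha)\le A(\min V_*+\ep)+R^2+2$. For large $A$ this gives $V_\sigma''(u_n)\ge1$, for all ground
states and all $n$. So every ground state measure has a positive Lyapunov exponent, and Theorem~\ref{hyperbolic} applies
to all of them. A ground state satisfying \eqref{bounded} would give a measure, on its orbit closure, that violates
\eqref{unbounded}. Hence $\omega$ would be resonant. \qed

\section{Proof of Theorem \ref{explicit}}\label{sec:example}
Constants depend only on $b$ and $\omega_1$, and $a$ is large. Every medium is a translate of one of the form $(0,y)$. We
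write $V_y$ for its potential, $y_j=y+j\sqrt2$, and $\|\cdot\|$ for the distance to $\Z$. We use
\[
\|\sqrt2\|>0.41,\qquad\|2\sqrt2\|>0.17,\qquad\|j\sqrt2\|\ge c/|j| .
\]

\subsection{Reduction to vacancies}
In \eqref{onesite}, compare $u_n$ with the integer nearest to the midpoint of its neighbors. We find that $u_n$ is within
$1$ of that midpoint and $\|u_n\|=O(a^{-1/2})$. Then \eqref{equilibrium} gives $V_y'(u_n)=O(1)$, so $\|u_n\|=O(1/a)$. Thus
each atom is attached to an integer \emph{site} $j$, and $V_y(u_n)=b\cos2\pi y_j+O(1/a)$. The \emph{length} of a step will
mean its nearest integer.

For $\mu=-1/2<\min V$, the second inequality in \eqref{oneatom}, with $x$ an integer, excludes steps of length $2$ or more.
So $\omega(-1/2)\le1$, and Lemma~\ref{existence}(b) gives ground state measures for all $\omega\ge1$.

Fix such a measure $m$ with $\omega\in[\omega_1,6/5]$, and take $\mu$ from Lemma~\ref{existence}(a). We apply \eqref{oneatom}
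on the support of $m$. A step of length $3$ or more would give $-\mu\ge2-b-O(1/a)$. Then $p_{n-1}p_n>3/2$ throughout, and
$\omega\ge\sqrt{3/2}>6/5$. A step of length $0$ would give $\mu\ge-b-O(1/a)$. This excludes steps of length $2$, and then
$\omega\le1$.

So each site has at most one atom, and no two vacant sites are adjacent. The vacancies have density
$1-1/\omega\in[1-1/\omega_1,1/6]$. Consider the arcs
\[
I^\pm=\{y\in\T:\ b\cos2\pi y\ge1+\mu\mp C/a\},\qquad I^-\subset I^+ .
\]
For suitable $C$, \eqref{oneatom} shows two things. If $j$ is vacant, then $y_j\in I^+$. If $y_j\in I^-$, then one of
$j-1,j,j+1$ is vacant.

The first fact gives $|I^+|\ge1-1/\omega_1$. The second gives $|I^-|<0.17$. Otherwise, the sites that visit a fixed subarc of
length $0.17$ would be at least $3$ apart and would produce vacancies with density at least $0.17>1/6$. It follows that the
endpoints of both arcs are $\pm y_*+O(1/a)$, for some $y_*\in(0,0.09)$ bounded away from $0$. Since $|I^+|<\|\sqrt2\|$, both
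neighbors of a site with $y_j\in I^+$ are occupied. Hence every site with $y_j\in I^-$ is vacant.

It remains to remove the uncertainty of size $O(1/a)$ at the two thresholds $\pm y_*$.

\subsection{The energy of a vacancy}
Let $Y\subset\Z$ contain no two adjacent integers. Fix atoms at $\pm N$, and place one atom in $[j-\frac18,j+\frac18]$ for each
$j\notin Y$ with $|j|<N$. Let $E_N(y,Y)$ be the minimum of the energy minus $\mu$ times the number of atoms. On these intervals
$V_y''\ge ca$. So the minimizer is unique, solves \eqref{equilibrium}, and has its atoms within $O(1/a)$ of their sites.

Subtract the equilibrium equations for two such configurations. The difference of their positions at a site is at most $C/a$
times the larger difference at the two neighboring atoms, provided these occupy the same sites. Consequently, suppose the
vacancy sets agree within distance $R$ of an occupied site $j$, and no fixed atom is that close. Then the positions at $j$
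differ by at most
\begin{equation}\label{decay}
Ca^{-1}2^{-R}.
\end{equation}
The same bound applies when one of the configurations is a ground state in the support of $m$. It follows that
$E_N(y,Y')-E_N(y,Y)$ converges as $N\to\infty$ when $Y'$ and $Y$ differ at finitely many sites. By $\mu$-minimality, the limit
is non-negative if $Y$ is the vacancy set of such a ground state in the medium $(0,y)$.

For $\pm1\notin Y$ define
\[
\Delta(y,Y)=\lim_{N\to\infty}\big[E_N(y,Y\cup\{0\})-E_N(y,Y\setminus\{0\})\big].
\]

\begin{lemma}\label{vacancy}
Whenever the quantities below are defined:
\begin{itemize}
\item[(a)] If $Y$ and $Y'$ agree on $[-R,R]\setminus\{0\}$, then $|\Delta(y,Y)-\Delta(y,Y')|\le C2^{-R/2}$.
\item[(b)] $\Delta(y,Y)-\Delta(y',Y)=\int_{y'}^y\big(2\pi b\sin2\pi t+O(1/a)\big)\,dt$.
\item[(c)] $\Delta(y,Y\cup\{r\})\ge\Delta(y,Y\setminus\{r\})$ for $|r|\ge2$.
\end{itemize}
\end{lemma}
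\begin{proof}
(a) Write $\Delta$ as a sum of differences of local energies. By \eqref{decay}, the terms farther than $R/2$ from the origin add
up to $O(2^{-R/2})$. The sum of the remaining terms changes by $O(2^{-R/2})$ when $Y$ is replaced by $Y'$.

(b) The derivative of $E_N$ in $y$ is the sum of $\partial_yV_y$ over the atoms of the minimizer. In the difference, the atom at
site $0$ contributes $2\pi b\sin2\pi y+O(1/a)$. By \eqref{decay}, all other atoms together contribute $O(1/a)$. Integrate and let
$N\to\infty$.

(c) Say $r>0$. Let $u$ be the minimizer with $0$ and $r$ both occupied, and $v$ the one with both vacant. Give the labels
$1,\dots,s$ to the atoms at sites strictly between $0$ and $r$ in each of them. Then $v_0<u_0$ and $v_{s+1}>u_{s+1}$, so
$(v_n-u_n)(v_{n+1}-u_{n+1})\le0$ for some $0\le n\le s$. Exchanging tails across this bond gives one configuration with only $0$
vacant among these two sites, and one with only $r$ vacant. By \eqref{exchange}, the total energy does not increase. This is the
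claimed inequality.
\end{proof}

\subsection{The thresholds are sharp}
Consider the pairs $(y,Y)$ obtained from the support of $m$ by placing the origin at any site. They form a compact set, invariant
under $(y,Y)\mapsto(y+\sqrt2,Y-1)$, so every $y$ occurs. Represent $y$ in $[-\frac12,\frac12]$. Let $y^+$ be the largest $y$ that
occurs with $0$ vacant, and let $y^-$ be the smallest positive $y$ that occurs with $0$ occupied. Then $J_+=[y^-,y^+]$ is an arc,
possibly a point, within $O(1/a)$ of $y_*$. Define $J_-$ near $-y_*$ in the same way. A site $j$ is vacant if $y_j$ lies strictly
between $J_-$ and $J_+$, and occupied if $y_j$ lies strictly beyond them.

Let $\delta=O(1/a)$ be the larger of $|J_+|$ and $|J_-|$, and suppose that $\delta>0$. We treat the case $\delta=|J_+|$; the other is
symmetric. Take pairs $(y^+,Y^+)$ and $(y^-,Y^-)$ with $0\in Y^+$ and $0\notin Y^-$.

The sets $Y^+$ and $Y^-$ can differ at $j$ only if $J_++j\sqrt2$ meets $J_+$ or $J_-$. Meeting $J_+$ requires
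$\|j\sqrt2\|\le\delta$. If this happens with $J_-$ for both $j$ and $j'$, then $\|(j-j')\sqrt2\|\le2\delta$. So, with $R=c/\delta$, the
two sets differ in $[-R,R]$ only at $0$ and at most one other site $r$. In that case $J_++r\sqrt2$ is within $O(1/a)$ of $-y_*$.
By Lemma~\ref{vacancy}(b), $\Delta$ increases in $y$ at rate at least $c_0>0$ near $y_*$, and decreases at rate at least $c_0$ near
$-y_*$.

Suppose first that $Y^-\cap[-R/2,R/2]\subset Y^+$. Minimality gives $\Delta(y^+,Y^+)\le0\le\Delta(y^-,Y^-)$. By Lemma~\ref{vacancy},
\[
0\ge\Delta(y^+,Y^+)\ge\Delta(y^+,Y^-)-C2^{-R/4}\ge c_0\delta-C2^{-R/4}.
\]

Otherwise $r\in Y^-\setminus Y^+$ and $|r|\le R/2$. Put $Y_0^\pm=Y^\pm\setminus\{0,r\}$; these sets agree on $[-R,R]$. The energy needed
to move a vacancy from $r$ to $0$ is
\[
\Psi(y,Y)=\Delta(y,Y)-\Delta(y+r\sqrt2,Y-r).
\]
It increases on $J_+$ at rate at least $2c_0$. Minimality gives $\Psi(y^+,Y_0^+)\le0\le\Psi(y^-,Y_0^-)$. By Lemma~\ref{vacancy}(a),
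\[
0\ge\Psi(y^+,Y_0^+)\ge\Psi(y^+,Y_0^-)-C2^{-R/4}\ge2c_0\delta-C2^{-R/4}.
\]

In both cases $c_0\delta\le C2^{-c/(4\delta)}$, which is false when $a$ is large. Hence $J_-$ and $J_+$ are points. They bound the arc
$I$ of the theorem, and $|I|=1-1/\omega$ by equidistribution.

The configurations in the support of $m$ therefore satisfy \eqref{bounded} exactly when the sums
$\sum_{0\le j<n}\big(\mathbf 1_I(y\pm j\sqrt2)-|I|\big)$ are bounded. By the theorem of Hecke, Ostrowski and Kesten \cite{Kesten}, this
happens, for any given $y$, if and only if $|I|\in\Z+\sqrt2\,\Z$. Finally, any ground state satisfying \eqref{bounded} yields a ground
state measure whose support has the same property. This ends the proof of Theorem~\ref{explicit}. \qed

\section{Some further remarks}
We indicate what the theorems leave open.

\subsection{Exceptional rotation numbers}
Theorem~\ref{hyperbolic} and Corollary~\ref{strong} hold for all $\omega$ at once, but Proposition~\ref{pinned} does not. At intermediate
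coupling we have not excluded that a typical potential has cantori for a null set of non-resonant rotation numbers. By
Theorem~\ref{hyperbolic}, their Lyapunov exponents would have to vanish.

\subsection{Analytic potentials with two frequencies}
For $d=2$, (H1) forces $\tau\ge1$, so (H2) allows Gevrey classes but not the analytic class. The restriction enters through
\eqref{CM}: the summation leading to \eqref{sublinear} needs $\gamma<1$. In that class our only result is Theorem~\ref{explicit}, which
covers an open set of potentials.

\subsection{Regularity of the sliding phase}
The torus in Theorem~\ref{main}(b) is only shown to be continuous. We do not know whether, for typical potentials, it is as regular as
the solutions of \cite{SuL12}.

\end{document}
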